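# A SHORT PROOF OF THE OPTIMAL HARDY-MORREY INEQUALITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Psaradakis' theorem that for $p>n$ the sharp Hardy difference controls a Hölder seminorm with an optimal logarithmic weight. The proof uses Young's inequality, the divergence theorem and the classical Morrey embedding on a ball. It treats all $p>n\ge1$ at once, and it applies to every norm on $\mathbb R^n$.

# Contents

1. Introduction
2. Notation and preparatory results
3. A local estimate
4. The Hardy-Morrey inequality for $p>n\ge 1$
5. Optimality of the logarithmic weight

# 1 Introduction

Let $p>n\ge1$ and let $\Omega\subset\mathbb R^n$ be a domain containing the origin. Hardy's inequality with its best constant states that

$$I[u]:=\int_\Omega|\nabla u|^pdx-\Big(\frac{p-n}{p}\Big)^p\int_\Omega\frac{|u|^p}{|x|^p}dx\ \ge\ 0,\qquad u\in C_c^\infty(\Omega\setminus\{0\}).\tag{1.1}$$

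Morrey's inequality states that $\|\nabla u\|_{L^p}$ controls the Hölder seminorm of $u$ of order $1-n/p$. One may ask how much of this control remains after the Hardy term is subtracted.

For $p=2<n$, the corresponding question about Sobolev's inequality goes back to Brezis and Vázquez [BV]. Filippas and Tertikas [FT] showed that the critical norm is still controlled, up to a power of

$$X(t):=(1-\log t)^{-1},\qquad t\in(0,1].$$

For $p>n$ the answer is the following theorem of Psaradakis, the main result of [Ps].

**Theorem A** ([Ps]-Theorem B) *Let $p>n\ge1$. There is a constant $C=C(n,p)$ such that for every bounded domain $\Omega\subset\mathbb R^n$ with $0\in\Omega$, every $D\ge\operatorname{diam}(\Omega)$ and every $u\in C_c^\infty(\Omega\setminus\{0\})$,*

$$\sup_{\substack{x,y\in\Omega\\x\ne y}}\Big\{\frac{|u(x)-u(y)|}{|x-y|^{1-n/p}}X^{1/p}\Big(\frac{|x-y|}{D}\Big)\Big\}\le C\,(I[u])^{1/p}.\tag{1.2}$$

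*For each such $\Omega$ and $D$, the inequality fails for every constant $C$ if $X^{1/p}$ is replaced by $X^\gamma$ with $\gamma<1/p$.*

In [Ps] this is stated for $D=B\operatorname{diam}(\Omega)$ with some $B=B(n,p)\ge1$. The two forms are equivalent; see §4.

For $n\ge2$, the proof in [Ps] begins with the substitution $u=|x|^{1-n/p}v$. It imports from Barbatis, Filippas and Tertikas [BFT] two lower bounds for $I[u]$ in terms of $\nabla v$, as well as the improved Hardy inequality with weight $X^2$. These give an $L^q$ estimate on balls, and two rounds of Riesz potential estimates then lead to (1.2). The case $n=1$ has a separate proof. Gkikas and Psaradakis [GP] follow the same scheme for the series expansion of Hardy's inequality. The recent extension to smooth, strongly convex norms by di Blasio, Pisante and Psaradakis [BPP] also rests on the substitution, on vector inequalities with remainder, on the $X^2$ improvement and on a representation formula.

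The proof given here dispenses with these steps. It estimates the full $L^p$ energy of $u$ itself, on one annulus at a time.

**Theorem B** *Let $p,\Omega,D,u$ be as in Theorem A. For $0<r<D/3$,*

$$X(r/D)\int_{r<|x|<3r}\Big(|\nabla u|^p+\Big(\frac{p-n}{p}\Big)^p\frac{|u|^p}{|x|^p}\Big)dx\le\frac{5p^2}{2(p-1)}\,I[u].\tag{1.3}$$

Given (1.3), inequality (1.2) follows from the unweighted Morrey embedding on the ball with center $x$ and radius $|x|/2$. To obtain (1.3), we run the vector field proof of Hardy's inequality with one field inside a sphere and a slightly smaller field outside it. The two boundary terms do not cancel, and their difference is an integral of $|u|^p$ over the sphere, multiplied by $X$.

Several ingredients come from earlier work. Vector fields with logarithmic corrections are the method of [BFT]; see [KKPZ] for a general formulation through Riccati inequalities. Inequality (2.4) below is a case of [Ps]-Lemma 2.1. The bound (3.1) is estimate (4.5) of [Ps] for spheres centered at the origin, which is derived there from the results of [BFT] listed above. Both are proved here from scratch. Applying a classical embedding on annuli is a standard device; see for example [NS]. Our test function for optimality is made of the two middle pieces of the six-piece function in [Ps]-§7, modified so that the other four are not needed. The simplification comes from obtaining (3.1) by switching fields, and from observing that it already gives (1.3), and hence the whole of (1.2).

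For Hardy-Morrey inequalities of a different kind, involving the distance to the boundary, see [FP] and [HLL].

In §2 we state Morrey's embedding and prove the one lemma we need. Theorem B is proved in §3 and inequality (1.2) in §4. In §5 we prove optimality and note that the argument works for arbitrary norms.

# 2 Notation and preparatory results

Throughout, $p,\Omega,D,u$ are as in Theorem A, and $u$ is extended by zero. Its support is a compact subset of $\{0<|x|<D\}$. We write $B_r(x)$ for an open ball, $\omega_n$ for the volume of the unit ball, and $\nu$ for the outward unit normal on a sphere. When $n=1$, a sphere consists of two points and $dS$ is the counting measure. Up to the end of §4, $C$ denotes constants depending only on $n$ and $p$. We set

$$H:=\frac{p-n}{p}\in(0,1),\qquad p':=\frac p{p-1},\qquad\kappa:=\frac2{pp'}\in\Big(0,\frac12\Big].$$

The function $X$ is increasing, and it satisfies $0<X\le1$ and $tX'(t)=X^2(t)$.

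The only result we quote is Morrey's embedding $W^{1,p}(B_1)\subset C^{0,1-n/p}(\overline B_1)$; see [AF]-Theorem 4.12. After scaling, it says that for smooth $w$ and $0<|x-y|\le r$,

$$\frac{|w(x)|^p}{r^{p-n}}+\frac{|w(x)-w(y)|^p}{|x-y|^{p-n}}\le C\int_{B_r(x)}\Big(|\nabla w|^p+\frac{|w|^p}{r^p}\Big)dz.\tag{2.1}$$

Define

$$g:=H\frac{|u|}{|x|},\qquad I[u;E]:=\int_E\big(|\nabla u|^p-g^p\big)dx,$$

so that $I[u]=I[u;\mathbb R^n]$. We will use the following $C^1$ vector field and its flux:

$$V:=\frac{g^p}{H}\,x=H^{p-1}|u|^p\frac{x}{|x|^p},\qquad m(r):=\int_{|x|=r}V\cdot\nu\,dS\ \ge0.$$

In polar coordinates,

$$\int_{a<|x|<b}g^pdx=H\int_a^bm(s)\frac{ds}s.\tag{2.2}$$

Since $\operatorname{div}(x|x|^{-p})=-pH|x|^{-p}$ and $x\cdot\nabla(|u|^p)\le p|x||u|^{p-1}|\nabla u|$, we also have

$$\operatorname{div}V\le p\,g^{p-1}|\nabla u|-p\,g^p.\tag{2.3}$$

**Lemma 2.1.** *For $0<r<D$,*

$$I[u;\{|x|<r\}]\ge m(r),\tag{2.4}$$

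$$I[u;\{|x|>r\}]\ge-\big(1-\kappa X(r/D)\big)\,m(r).\tag{2.5}$$

**Proof.** On $\{0<|x|\le D\}$, let either $\varepsilon\equiv0$ or $\varepsilon(x)=\kappa X(|x|/D)$. In both cases $0\le\varepsilon\le1/2$ and $x\cdot\nabla\varepsilon=\varepsilon^2/\kappa$. As $H<1$, it follows that $V\cdot\nabla\varepsilon\ge\varepsilon^2g^p/\kappa$. By (2.3) and Young's inequality $p\,ab\le a^p+(p-1)b^{p'}$,

$$\begin{aligned}
\operatorname{div}\big((1-\varepsilon)V\big)&\le p(1-\varepsilon)g^{p-1}|\nabla u|-p(1-\varepsilon)g^p-\frac{\varepsilon^2}{\kappa}g^p\\
&\le|\nabla u|^p+\Big[(p-1)(1-\varepsilon)^{p'}-p(1-\varepsilon)-\frac{\varepsilon^2}\kappa\Big]g^p.
\end{aligned}$$

The square bracket is at most $-1$, because $(1-\varepsilon)^{p'}\le e^{-p'\varepsilon}\le1-p'\varepsilon+\frac12(p'\varepsilon)^2$ gives

$$(p-1)(1-\varepsilon)^{p'}\le p-1-p\varepsilon+\frac{\varepsilon^2}{\kappa}.$$

Therefore

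$$\operatorname{div}\big((1-\varepsilon)V\big)\le|\nabla u|^p-g^p.$$

Integrate this over $\{0<|x|<r\}$ with the first choice of $\varepsilon$, and over $\{r<|x|<D\}$ with the second. Since $V$ vanishes near the origin and near $\{|x|=D\}$, the divergence theorem gives (2.4) and (2.5). ∎

# 3 A local estimate

**Proof of Theorem B.** Adding (2.4) and (2.5), we get

$$\kappa X(s/D)\,m(s)\le I[u],\qquad0<s<D.\tag{3.1}$$

In particular $I[u]\ge0$. Fix $0<r<D/3$ and put

$$A:=\{r<|x|<3r\},\qquad M:=\frac{I[u]}{\kappa X(r/D)}.$$

Then $I[u]\le M$, and $m\le M$ on $[r,3r]$ by (3.1) and the monotonicity of $X$. So (2.2) gives $\int_Ag^pdx\le M\log3$, while Lemma 2.1 gives

$$I[u;A]=I[u]-I[u;\{|x|<r\}]-I[u;\{|x|>3r\}]\le I[u]+m(3r)\le2M.$$

Hence

$$\int_A\big(|\nabla u|^p+g^p\big)dx=I[u;A]+2\int_Ag^pdx\le(2+2\log3)M\le5M,$$

which is (1.3). ∎

# 4 The Hardy-Morrey inequality for $p>n\ge1$

**Proof of (1.2).** For $B\ge1$ and $t\in(0,1]$ we have $X(t/B)\le X(t)\le(1+\log B)X(t/B)$. It is therefore enough to treat the single value $D=2e^{1/(p-n)}\operatorname{diam}(\Omega)$. With this choice the function

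$$\phi(s):=\frac{s^{p-n}}{X(s/D)}=s^{p-n}\Big(1+\log\frac Ds\Big),\qquad\phi(0):=0,$$

is increasing on $[0,\operatorname{diam}(\Omega)]$, since $(p-n)\log(D/s)\ge1$ there. We must show that

$$|u(x)-u(y)|^p\le C\,\phi(|x-y|)\,I[u],\qquad x,y\in\Omega.\tag{4.1}$$

Let $x\in\Omega\setminus\{0\}$ and $r:=|x|/2$, so that $r<D/3$. The ball $B_r(x)$ lies in the annulus $\{r<|z|<3r\}$, where $|u(z)|/r\le3|u(z)|/|z|$. Thus (2.1) and Theorem B give

$$\frac{|u(x)|^p}{r^{p-n}}+\frac{|u(x)-u(y)|^p}{|x-y|^{p-n}}\le\frac{C\,I[u]}{X(r/D)}\qquad\text{whenever }0<|x-y|\le r.\tag{4.2}$$

In particular

$$|u(x)|^p\le C\,\phi(|x|/2)\,I[u]\qquad\text{for all }x\in\Omega,\tag{4.3}$$

where the case $x=0$ holds because $u(0)=0$.

Now take distinct $x,y\in\Omega$ with $|y|\le|x|$. If $|x-y|\le|x|/2$, then (4.1) follows from (4.2), because $X$ is increasing. Otherwise $|y|/2\le|x|/2<|x-y|$, and (4.1) follows from (4.3) at $x$ and at $y$, because $\phi$ is increasing. ∎

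# 5 Optimality of the logarithmic weight

**Completion of the proof of Theorem A.** Fix $\delta>0$ with $\overline B_\delta(0)\subset\Omega$. For $T\ge1$ define

$$u_T(x):=|x|^Hv(t),\qquad t:=H\log\frac\delta{|x|},\qquad v(t):=\max\{T-|t-T|,\,0\},$$

and $u_T(0):=0$. This function is Lipschitz and has compact support in $\Omega\setminus\{0\}$. Its mollifications converge uniformly and in $W^{1,p}$, with supports in a fixed compact subset of $\Omega\setminus\{0\}$. So it may be used as a test function.

We have $|\nabla u_T|^p=H^p|x|^{-n}|v-v'|^p$ almost everywhere. Also $v'=1$ on $(0,T)$ and $v'=-1$ on $(T,2T)$. In polar coordinates, therefore,

$$\begin{aligned}
\frac{I[u_T]}{n\omega_nH^{p-1}}&=\int_0^{2T}\big(|v-v'|^p-v^p\big)dt=\int_0^T\big(|s-1|^p+(s+1)^p-2s^p\big)ds\\
&=\frac{(T+1)^{p+1}-2T^{p+1}+(T-1)^{p+1}}{p+1}\le p\,(T+1)^{p-1}.
\end{aligned}$$

The last step bounds a second difference by the maximum of the second derivative.

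Suppose that (1.2) holds with $X^\gamma$ in place of $X^{1/p}$ and some finite constant. Take $u=u_T$, $y=0$ and $|x|=\delta e^{-T/H}$, so that $u_T(x)=T|x|^H$. We obtain

$$T\Big(1+\log\frac D\delta+\frac TH\Big)^{-\gamma}=O\big(T^{1-1/p}\big)\qquad\text{as }T\to\infty.$$

This forces $\gamma\ge1/p$. ∎

**Remark 5.1.** Let $F$ be any norm on $\mathbb R^n$ and let $\rho$ be its dual norm. Replace $|\nabla u|$ by $F(\nabla u)$, and use $\rho$ to define distances, balls, diameters and $\omega_n$. Then Theorems A and B remain true, with $C=C(n,p,F)$ and the same proofs.

Indeed, the pointwise computations in §2 and §5 use only

$$|x\cdot\xi|\le\rho(x)F(\xi),\qquad x\cdot\nabla\rho=\rho\ \text{ a.e.},\qquad F(\nabla\rho)=1\ \text{ a.e.},$$

which hold for every norm. The field $V$ is Lipschitz, and $\rho$-balls are convex, hence Lipschitz domains. So the divergence theorem and (2.1) still apply. Identity (2.2) follows from the coarea formula, since $x\cdot\nu=s/|\nabla\rho|$ almost everywhere on $\{\rho=s\}$. Thus the smoothness and strong convexity of $F$ assumed in [BPP]-Theorem 1.3 are unnecessary.
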